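# Cosmic infinity for arbitrary potentials: the global dynamics of 3-form cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic states of 3-form cosmology are known from local analyses of fixed points, carried out one potential at a time in a flat isotropic universe. We give a global description for any number of 3-forms with a non-negative $C^2$ potential, in all Bianchi types I–VIII with comoving perfect fluids. It rests on a monotone function that does not require the null energy condition. No expanding solution meets a future singularity at finite time. For analytic potentials, either the potential energy tends to zero or the fields converge to a single critical point, which gives de Sitter space, a Little Sibling of the Big Rip, or a slower divergence of the Hubble rate. We also classify the possible beginnings, including potentials with zeros. For one field, we obtain the expansion rate at infinite field values with no hypothesis on the growth of the potential, and we label the isotropic solutions that start there by two constants. We apply the results to the Gaussian, quasi-linear and Ginzburg–Landau potentials.

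## 1 Introduction

A self-interacting 3-form is compatible with homogeneity and isotropy, and can drive either inflation or the present acceleration [1, 2]. It can also violate the null energy condition. The Universe may then approach a Little Sibling of the Big Rip (LSBR) [3, 4], in which the Hubble rate $H$ diverges at infinite time while $\dot H$ tends to a positive constant.

These models have mainly been studied as dynamical systems. The fixed points at finite field values were found in [2, 5], and for two fields in [6]. Those at infinite field values were identified in [4]. Bouhmadi-López, Marto, Morais and Silva [7] then introduced a compactification that determines their local stability. They treated a Gaussian potential, with and without cold dark matter (CDM), and a quasi-linear potential. They left open a description valid for a general potential, in particular for one with zeros. Later work has added radiation and observational constraints [8, 9], cosmic birefringence [10], and scaling solutions for non-canonical kinetic terms [11].

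The stability results in these works are local and do not decide where a given solution begins and ends. The usual global arguments for scalar fields and k-essence [12] use the decrease of $H$, which fails for 3-forms. One field without matter has an effective potential [2], but with several fields the effective force is no longer a Euclidean gradient.

In this paper we solve the global problem. Theorems 1 and 2 describe the future and the past of every expanding solution, for any number of fields and in all Bianchi types I–VIII. Theorem 3 replaces the stability analysis at infinity by a parametrisation of the single-field solutions that start there, valid for every non-negative potential. To our knowledge these results, and the monotone function behind them, are new.

Several tools are borrowed. Shear and curvature are handled as in Wald's no-hair theorem [13]. The canonical variables appear in [14], and the picture of a cosmology as a particle trajectory is in the spirit of [15]. The convergence proof adapts the deformed energy of Haraux and Jendoubi [16] to a friction that can diverge and a gradient structure that degenerates.

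Section 2 sets up the model and section 3 constructs the monotone function. Sections 4 and 5 treat the late and the early Universe. Sections 6 and 7 deal with specific potentials, and section 8 concludes.

## 2 3-Form cosmology

### 2.1 Cosmological model

Consider a spacetime of Bianchi type I–VIII with proper time $t$, mean scale factor $a$, Hubble rate $H=\dot a/a$ and shear $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. Its spatial curvature satisfies ${}^{(3)}R\le0$ [13]. The flat and open Friedmann–Lemaître–Robertson–Walker (FLRW) models are special cases, and "FLRW" will always refer to these two.

The matter consists of $n$ canonical, minimally coupled 3-forms and of finitely many separately conserved comoving fluids. The fluids have densities $\rho_j\ge0$ and pressures $(\gamma_j-1)\rho_j$, with $0<\gamma_j\le2$. Each 3-form is $\chi_I(t)$ times the spatial volume form, so the potential reduces to a function $V(\chi)$ on $\mathbb R^n$.

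With $\pi=\dot\chi+3H\chi$, the field equation is $\dot\pi=-\partial V/\partial\chi$. The 3-forms act as a comoving perfect fluid with density $\rho_\chi=\frac12|\pi|^2+V$ and pressure $-\rho_\chi+\chi\cdot\partial V/\partial\chi$ [2, 6].

### 2.2 Dynamical system description

Let $\kappa^2=8\pi G$ and $\chi_c=\sqrt{2/(3\kappa^2)}$, and define

$$
x=\frac{\chi}{\chi_c},\quad p=\frac{\pi}{\chi_c},\quad \theta=3H,\quad U(x)=3\kappa^2V,\quad r=3\kappa^2\sum_j\rho_j+3\sigma^2-\tfrac32{}^{(3)}R .
$$

The field equations and the Friedmann constraint become

$$
\dot x=p-\theta x,\qquad \dot p=-\tfrac12\nabla U,\qquad \theta^2=|p|^2+U+r . \tag{2.1}
$$

The Raychaudhuri equation and the derivative of the constraint give

$$
\dot\theta=-\tfrac12x\cdot\nabla U-f,\qquad \dot r=-2\theta f, \tag{2.2}
$$

where $f=\frac32\kappa^2\sum_j\gamma_j\rho_j+3\sigma^2-\frac12{}^{(3)}R$. Comparing term by term,

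$$
br\le f\le r,\qquad b=\min_j\{1/3,\gamma_j/2\}>0. \tag{2.3}
$$

Hence either $r>0$ at all times or $r\equiv0$. We call the second case *vacuum*: it is a flat FLRW universe containing only the 3-forms.

Throughout, $U\in C^2(\mathbb R^n)$ and $U\ge0$. A solution is always maximal and has $\theta>0$ at some time, and solutions that differ by a time translation are identified. The letters $C$ and $c$ denote positive constants.

On bounded sets we have Glaeser's inequality

$$
|\nabla U|\le C\sqrt U . \tag{2.4}
$$

It follows from $0\le U(x-\nabla U/M)\le U(x)-|\nabla U|^2/(2M)$, which holds for $M$ large.

Put $v=a^3$, $\tau=\ln v$, $q=vx$ and $y=p/\theta$. The variable $y$ is the one used in [7]. Where $\theta>0$,

$$
\frac{dq}{dv}=y,\qquad |y|\le1,\qquad \frac{dp}{d\tau}=-\frac{\nabla U}{2\theta},\qquad -2r\le\frac{dr}{d\tau}\le-2br. \tag{2.5}
$$

In FLRW, $r=\sum_jc_jv^{-\gamma_j}$ with $c_j\ge0$, where open curvature counts as a fluid with $\gamma=2/3$. We write $\mathbb B$ for the open unit ball $|x|<1$.

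**Lemma 1.**

1. $\theta>0$ at all times.
2. $|q|-v$ is non-increasing. Thus $\mathbb B$ is future invariant and $x$ is bounded to the future.
3. While $x$ and $r$ are bounded, so are $\dot\theta$ and $d\theta^2/d\tau$, and the solution cannot end at a finite time. In particular it exists for all future $t$.
4. If $\tau$ stays bounded towards one end of the solution, that end lies at infinite $t$. In that case $r\equiv0$, $\theta\to0$, and $x$ converges to a zero of $U$.

*Proof.* Since $U,r\le\theta^2$, eqs. (2.2)–(2.4) give $|\dot\theta|\le C|\theta|$ on compact time intervals. This proves 1, and 2 follows from (2.5).

The bounds in 3 follow from (2.2). On a finite time interval they bound $\theta$, and hence $p$, $\rho_j$ and the extrinsic curvature. The spatial metric then stays in a compact set of positive matrices, so the solution extends.

In 4, eq. (2.5) shows that $x$ converges and that $r$ is bounded, so the end lies at infinite $t$. Since $\int\theta\,dt<\infty$ and $\dot\theta$ is bounded, $\theta\to0$. Therefore $U\to0$ and $r\to0$. By (2.5), $r$ can tend to zero at finite $\tau$ only if it vanishes identically. ∎

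## 3 Compact description on a hemisphere

### 3.1 A monotone function

We lift $\mathbb B$ to a hemisphere of $S^n\subset\mathbb R^{n+1}$ by setting

$$
z=\sqrt{1-|x|^2},\qquad X=(x,z),\qquad k=|\dot X| ,
$$

and we define

$$
E=\frac{\theta-x\cdot p}{z}>0 . \tag{3.1}
$$

This definition has a simple origin. In FLRW, eqs. (2.5) are Hamilton's equations for $(q,p)$ with time $v$ and Hamiltonian

$$
\theta=\sqrt{|p|^2+U(q/v)+r(v)} . \tag{3.2}
$$

They describe a relativistic particle of variable mass. The ball $\mathbb B$ is the interior of the light cone $|q|<v$, and $E$ is the energy measured by its Milne observers. One therefore expects $E$ to redshift, and it does so in all the models considered here.

**Lemma 2.** While $x\in\mathbb B$,

$$
E=\theta z+\dot z,\qquad E^2=k^2+U+r,\qquad \dot E=-\frac{k^2+f}{z}. \tag{3.3}
$$

*Proof.* We use $p=\dot x+\theta x$ and $x\cdot\dot x=-z\dot z$. They give $zE=\theta z^2+z\dot z$, which is the first identity. Next,

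$$
E^2-k^2=\theta^2z^2-2\theta\,x\cdot\dot x-|\dot x|^2=\theta^2-|p|^2=U+r .
$$

Finally, $\dot\theta-x\cdot\dot p=-f$ by (2.1) and (2.2), so

$$
(zE)^{\textstyle\cdot}=-f-\dot x\cdot p=-f-|\dot x|^2+\theta z\dot z .
$$

Subtracting $\dot zE=\theta z\dot z+\dot z^2$ gives the third identity. ∎

### 3.2 Convergence

Regard $U(x)$ as a function of $X\in S^n$. The norm $g$ of its gradient on the sphere is a Lipschitz function of $X$, and

$$
g^2=|\nabla U|^2-(x\cdot\nabla U)^2 .
$$

We call $x\in\overline{\mathbb B}$ *critical* if $g=0$. This means that $\nabla U=0$ when $|x|<1$, and that $\nabla U$ is parallel to $x$ when $|x|=1$. Convergence to a single point will require the following hypothesis.

> **(H)** $U$ is real-analytic, or it has finitely many critical points in $\overline{\mathbb B}$.

In the analytic case we use Łojasiewicz's inequality [17]: near any point $X_0$ there are $\alpha\in(0,\frac12]$ and $C$ such that $|U(X)-U(X_0)|^{1-\alpha}\le Cg(X)$.

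**Proposition 3.** Let a solution lie in $\mathbb B$ on a future or past half-line of time. Suppose that $E$ is bounded there and that $r\to0$ at the infinite end. Then, at that end,

$$
E\to E_*,\qquad k\to0,\qquad U\to E_*^2,\qquad \theta z\to E_* .
$$

If $E_*>0$ and (H) holds, $x$ converges to a critical point.

*Proof.* By (3.3), $E$ converges and $\int k^2dt<\infty$. The function $k^2=E^2-r-U(x)$ is uniformly continuous, because $E^2-r$ converges and $|\dot x|\le E$. Hence $k\to0$, and the other limits follow from (3.3).

Let $h=\nabla U\cdot\dot x$, so that $|h|\le gk$. Equations (2.1) and (2.2) give

$$
\ddot x=-\theta\dot x-\tfrac12\big[\nabla U-(x\cdot\nabla U)x\big]+fx ,
$$

and therefore

$$
\dot h=\nabla^2U(\dot x,\dot x)-\theta h-\tfrac12g^2+f\,x\cdot\nabla U .
$$

Since $|\dot z|\le k$ and $\theta z\le2E$, we obtain

$$
(zh)^{\textstyle\cdot}\le C(k^2+f)+Cgk-\tfrac12zg^2\le C_1\frac{k^2+f}{z}-\tfrac14zg^2 .
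$$

Set $L=E+zh/(2C_1)$. Then $L\to E_*$, and (2.3) and (3.3) yield

$$
\dot L\le-cD,\qquad D:=\frac{k^2+r}{z}+zg^2\ \ge\ \tfrac12k\,(k+g+\sqrt r). \tag{3.4}
$$

The last inequality holds because $D$ is at least as large as each of $k^2$, $2kg$ and $2k\sqrt r$. In particular $D$ is integrable.

Assume now that $E_*>0$. Since $|dg^2/dt|\le Cgk\le CD$, the function $g$ has a limit. Lemma 1 gives $z\ge c/\theta\ge c/(1+|t|)$ near the end, so $z$ is not integrable, whereas $zg^2$ is. Thus $g\to0$. The limit set $\Omega$ of $X$ is therefore a compact connected set of critical points, on which $U=E_*^2$. If there are finitely many critical points, $\Omega$ is a single point.

If $U$ is analytic, we cover $\Omega$ by finitely many Łojasiewicz neighbourhoods. This gives one $\alpha\in(0,\frac12]$ such that $|U-E_*^2|^{1-\alpha}\le Cg$ near the end. Let $\Phi=|L-E_*|$. As $|E-E_*|\le|E^2-E_*^2|/E_*$, we have

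$$
\Phi\le C\big(k^2+r+|U-E_*^2|+gk\big).
$$

Since $k$, $g$ and $r$ are bounded and $2(1-\alpha)\ge1$, it follows that

$$
\Phi^{1-\alpha}\le C\,(k+g+\sqrt r).
$$

The function $\Phi$ decreases monotonically to zero towards the end. By (3.4), $|d\Phi^\alpha/dt|\ge ck$ wherever $\Phi>0$. If $\Phi$ reaches zero, $k$ vanishes from then on. In both cases $\int k\,dt<\infty$, so $X$ converges. ∎

## 4 General potential: Late Universe

**Theorem 1.** Every solution exists for all future $t$, with $\dot H$ bounded. There is a constant $U_+\ge0$ such that, as $t\to\infty$,

$$
r\to0,\qquad \dot x\to0,\qquad U(x)\to U_+,\qquad \theta^2(1-|x|^2)\to U_+ . \tag{4.1}
$$

If $U_+=0$, then $x$ approaches the zero set of $U$. In this case $H\to0$, provided that $U$ has no zero on the unit sphere.

If $U_+>0$ and (H) holds, then $x$ converges to a critical point $x_+$, and one of the following occurs.

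- $|x_+|<1$. The solution is asymptotically de Sitter, with $\theta^2\to U(x_+)/(1-|x_+|^2)$.
- $|x_+|=1$ and $\nabla U(x_+)=-2\mu x_+$ with $\mu\ge0$. Then $\theta\to\infty$ and $\dot\theta\to\mu$. For $\mu>0$ this is a LSBR.

*Proof.* Global existence and the bound on $\dot H$ are in Lemma 1. If $\tau$ is bounded, part 4 of that lemma gives (4.1) with $U_+=0$. Otherwise $r\le Cv^{-2b}\to0$. If the solution enters $\mathbb B$, then $E$ is bounded from that time on and Proposition 3 applies.

It remains to treat $\tau\to\infty$ with $|x|\ge1$ for all time. Let $e=q/|q|$. The non-negative function $|q|-v$ satisfies

$$
-2\frac{d}{dv}(|q|-v)=2(1-e\cdot y)=|y-e|^2+\frac{U+r}{\theta^2}.
$$

Hence $\int\big(|y-e|^2+U/\theta^2\big)v\,d\tau<\infty$. By the Cauchy–Schwarz inequality, $|y-e|$ and $\sqrt U/\theta$ are integrable in $\tau$. Also $|x-e|=O(1/v)$.

It follows that $dx/d\tau=y-x$ is integrable, and by (2.4) so is $dp/d\tau$. Thus $x$ tends to a unit vector, and $p$ and $\theta$ converge. Finiteness of $\int Uv\,\theta^{-2}d\tau$ forces $U\to0$. Finally, $\dot x=p-\theta x$ has a limit, which must vanish because $x$ is bounded. This proves (4.1) with $U_+=0$.

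The remaining statements follow from (4.1), Proposition 3 and (2.2). The sign of $\mu$ is forced by $\theta\to\infty$. ∎

Thus no regular non-negative potential produces a Big Rip, a Little Rip or a sudden singularity. Since $r\to0$, the theorem also gives isotropisation whenever $U_+>0$.

The proviso on the unit sphere is needed. If $U(x_0)=0$ and $|x_0|=1$, then

$$
x\equiv x_0,\qquad p\equiv\theta x_0 \tag{4.2}
$$

is a de Sitter solution for every constant $\theta>0$.

**Corollary 4.**

1. Assume (H), and let $x_*$ be a strict local minimum of $U$ on $\overline{\mathbb B}$. Then $x\to x_*$ for every solution that at some time has $x\in\mathbb B$ sufficiently near $x_*$ and $E^2$ sufficiently near $U(x_*)$.
2. Consider the critical points in $\mathbb B$ at which $U>0$ and $\nabla^2U$ has a negative eigenvalue. In FLRW, the initial data whose solutions converge to any of these points form a Lebesgue null set.

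*Proof.* For 1, note that $x_*$ is an isolated critical point. In the analytic case this holds because Łojasiewicz's inequality forces nearby critical points to have the value $U(x_*)$. The bound $U\le E^2$ and the monotonicity of $E$ trap $x$ in a small neighbourhood of $x_*$. Theorem 1 then gives $x\to x_*$.

For 2, consider the autonomous system for $x$, $p$ and the terms $r_j=c_jv^{-\gamma_j}$. Its linearisation at such an equilibrium $x_*$ is block triangular, and the field block is equivalent to

$$
\delta\ddot x+\theta\,\delta\dot x+\tfrac12(1-x_*x_*^T)\nabla^2U\,\delta x=0 .
$$

As $1-x_*x_*^T$ is positive definite, there is a growing mode. By the centre-stable manifold theorem [18, Theorem III.7], the points whose forward orbits stay in a small neighbourhood of the equilibrium lie on a $C^1$ submanifold of positive codimension. Countably many such neighbourhoods cover all the equilibria in question, and preimages of null sets under the time-one map are null. This is the standard argument of [19]. ∎

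For one field the list can be completed. The next result covers the cases $U(\pm1)=0$ and $U'(\pm1)=0$, which were set aside in [4].

**Corollary 5.** Let $n=1$ and let $U$ be analytic and non-constant. Then $x$ converges. Either $H$ has a finite limit, or $x\to\pm1$ and $U(\pm1)>0$.

In the second case, say $x\to1$, write $U=U(1)+\beta(1-x)^m+\dots$ with $\beta\ne0$. Then $\beta>0$ and

$$
\theta\sim\left[\frac{m(2m-1)\beta}{2}\left(\frac{U(1)}2\right)^{m-1}t\right]^{1/(2m-1)} . \tag{4.3}
$$

*Proof.* If $U_+=0$, then $x$ converges because the zeros of $U$ are isolated. By Theorem 1 and its proof, the only cases left to examine are those in which $x\to\pm1$ from inside $\mathbb B$. Take $x\to1$ and put $\epsilon=1-x>0$.

Suppose that $U(1)=0$. Then eventually $U\le C\epsilon^2$ and $0<\dot p\le C\epsilon$. If $p\to\infty$, then $r$ decays exponentially in $t$, and at late times

$$
\dot\epsilon=\frac{U+r}{\theta+p}-\theta\epsilon\le-\epsilon+r .
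$$

This makes $\epsilon$ integrable and $p$ bounded, a contradiction. So $p$ converges, and with it $\theta$.

Suppose that $U(1)>0$. Equation (4.1) gives $\epsilon\sim U(1)/(2\theta^2)$. Moreover $f\theta^{2m-2}\to0$, because $f\le Ce^{-2b\tau}$ and $\theta^2=O(\tau)$. Hence (2.2) yields

$$
\theta^{2m-2}\dot\theta\to\tfrac12m\beta\,\big(U(1)/2\big)^{m-1}.
$$

Since $\theta\to\infty$, this requires $\beta>0$, and integration gives (4.3). ∎

The LSBR is therefore the case $m=1$ of a hierarchy $H\propto t,\ t^{1/3},\ t^{1/5},\dots$ By Corollary 4, each member is an attractor for the corresponding potential.

## 5 General potential: Early Universe

### 5.1 The possible beginnings

If $a\to0$ in the past, eq. (2.5) shows that $Q=\lim a^3x$ exists and that

$$
\left|x-\frac{Q}{a^3}\right|\le1\quad\text{at all times}. \tag{5.1}
$$

This is a uniform version of the scaling $\chi\propto a^{-3}$ found in [2, 4, 7].

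**Theorem 2.** Towards the past, every solution is of exactly one of the following types.

- **Type I.** The scale factor tends to a positive limit as $t\to-\infty$. The solution is vacuum, $H\to0$, and $x$ converges to a zero of $U$ with $|x|\ge1$.
- **Type II.** $a\to0$ and $Q=0$.
  - If $r>0$, then $x\to0$, $p$ converges and $\theta^2=r+O(1)$.
  - If $r\equiv0$ and (H) holds, then $x$ converges to a critical point $x_-$ as $t\to-\infty$. Either $\theta$ has a finite positive limit, or $|x_-|=1$, $\theta\to\infty$ and $\dot\theta\to-\frac12x_-\cdot\nabla U(x_-)\le0$.
- **Type III.** $a\to0$ and $Q\neq0$, so that the field comes from infinity according to (5.1).

Every solution with $r>0$ begins at a finite time, with $\theta\to\infty$. In FLRW with a given $r(v)$, the data $(x,p)$ at $a=1$ that lead to type II form a null set.

*Proof.* If $\tau$ is bounded below, Lemma 1 gives type I except for the bound $|x|\ge1$. A limit inside $\mathbb B$ would give $E\le2\theta/z\to0$ as $t\to-\infty$. This is impossible for a positive non-increasing function.

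Otherwise $\tau\to-\infty$. If $r>0$, then $\theta\ge\sqrt r\ge ce^{-b\tau}$ in the past. So $\theta\to\infty$ and the age $\int d\tau/\theta$ is finite.

Now let $Q=0$, so that $|x|\le1$. If $r>0$, then $|dp/d\tau|\le C/\sqrt r$ is integrable. Hence $p$ converges, $y\to0$, and $x=v^{-1}\int_0^vy\,dv'\to0$.

If $r\equiv0$, the solution exists for all past $t$ by Lemma 1. Suppose that $|x|=1$ at some time. The formula $x=v^{-1}\int_0^vy\,dv'$ then forces $y$ to be a constant unit vector at all earlier times, and the solution is (4.2).

In the remaining case $x\in\mathbb B$ for all $t$, and we claim that $E$ is bounded in the past. Put $T=vz$. By (3.3), $\dot T=vE$ and $(k^2)^{\textstyle\cdot}=-2Ek^2/z-h$, so that

$$
(T^2k^2)^{\textstyle\cdot}=-T^2h .
$$

Since $g\le C\sqrt U\le CE$, we have, almost everywhere,

$$
(Tk)^{\textstyle\cdot}\le\tfrac12Tg\le C\dot T .
$$

Moreover $Tk\le v|\dot x|\le2v\theta\to0$ in the past, because $\theta^2=O(|\tau|)$. Integrating from $t=-\infty$ gives $k\le C$, and the claim follows from $E^2=k^2+U$. The past limit of $E$ is positive by monotonicity. Proposition 3 and (2.2) now give the stated behaviour.

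Finally, in FLRW the flow of (3.2) preserves volume in $(q,p)$. Consider the type II data with $|p|\le p_0$ at $v=1$. By (2.4) and (2.5), at time $v<1$ they lie in the set

$$
|q|\le v,\qquad |p|\le p_0+C|\ln v| .
$$

Its volume tends to zero with $v$, so these data form a null set. ∎

### 5.2 Solutions from infinity

Let $n=1$ and $Q>0$; the case $Q<0$ is the mirror image. For $x\ge2$ we introduce

$$
s=\frac1x,\qquad \ell=p-s\theta,\qquad u=\ln q .
$$

Since $\dot s=s\theta(1-sy)>0$, we can use $s$ as the time variable. From (2.1) and (2.2) we find $\dot p-s\dot\theta=sf$, and therefore

$$
\frac{d\ell}{ds}=-\theta+\frac{f}{\theta(1-sy)},\qquad \frac{du}{ds}=\frac{y}{1-sy}. \tag{5.2}
$$

Here $y=s+\ell/\theta$, and the constraint gives $\theta=\Theta\big(\ell,s,U(1/s)+r\big)$, where

$$
\Theta(\ell,s,W)=\frac{s\ell+\sqrt{\ell^2+(1-s^2)W}}{1-s^2}.
$$

The derivative of the potential has dropped out. This is why no assumption on $U$ at infinity will be needed.

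For $0<s\le\frac12$, the function $\Theta$ is 2-Lipschitz in $\ell$ and satisfies, uniformly,

$$
0\le\Theta(\ell,s,W+r)-\Theta(\ell,s,W)\le2\sqrt r,\qquad \Theta=(1+O(s))\sqrt{\ell^2+W}. \tag{5.3}
$$

The behaviour at infinity depends on whether

$$
\int^\infty\frac{\sqrt{U(\eta)}}{\eta^2}\,d\eta<\infty . \tag{5.4}
$$

Define

$$
K(x)=\begin{cases}-\displaystyle\int_x^\infty\sqrt{U(\eta)}\,\eta^{-2}d\eta&\text{if (5.4) holds},\\[2ex]\ \ \ \displaystyle\int_2^x\sqrt{U(\eta)}\,\eta^{-2}d\eta&\text{otherwise}.\end{cases}
$$

Let $\ell_0$ solve the vacuum equation $d\ell_0/ds=-\Theta(\ell_0,s,U(1/s))$, with $\ell_0(0)=0$ in the first case and $\ell_0(\frac12)=0$ in the second. It exists and is unique, because the equation is uniformly Lipschitz in $\ell_0$ and (5.4) states that $\sqrt{U(1/s)}$ is integrable at $s=0$.

**Theorem 3.** Let $n=1$ and consider the solutions with $Q>0$.

1. In vacuum, $P=\lim_{s\to0}(\ell-\ell_0)$ exists. As $a\to0$,

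$$
\theta^2\sim U(x)+\big(P+K(x)\big)^2\ \ \text{in vacuum},\qquad \theta^2\sim U(x)+r+K(x)^2\ \ \text{if }r>0. \tag{5.5}
$$

2. Fix an FLRW function $r(v)$ with all $\gamma_j<2$, allowing $r\equiv0$. Then $P$ exists, and the map sending a solution to $(Q,P)$ is a bijection onto $(0,\infty)\times\mathbb R$. There is one exception: in vacuum, if $U$ vanishes identically for large $x$, the value $P=0$ is omitted.

*Proof.* We first show that $\ell_0=(1+o(1))K$. The function $\ell_0$ is monotone, and (5.3) gives

$$
(1-Cs)\sqrt U\le-\frac{d\ell_0}{ds}\le(1+Cs)\big(\sqrt U+|\ell_0|\big).
$$

If (5.4) holds, integration over $(0,s)$ yields

$$
(1-Cs)|K|\le|\ell_0|\le(1+Cs)\big(|K|+s|\ell_0|\big),
$$

which proves the claim. Otherwise we integrate over $(s,\delta)$. Since $K\to\infty$, all limit points of $\ell_0/K$ as $s\to0$ lie within $O(\delta)$ of 1, and $\delta$ is arbitrary.

Let $\lambda=\ell-\ell_0$. Equations (5.2) and (5.3), together with $f\le r\le\theta^2$, imply

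$$
\left|\frac{d\lambda}{ds}\right|\le2|\lambda|+4\sqrt r . \tag{5.6}
$$

In vacuum $\lambda$ therefore has a limit $P$, and $\lambda\equiv0$ if $P=0$. So $\ell=(1+o(1))(P+K)$ in all cases, and (5.3) gives the first formula in (5.5).

If $r>0$, Gronwall's inequality gives, for a fixed $s_1$,

$$
|\lambda(s)|\le C\left(1+\int_s^{s_1}\sqrt r\,ds'\right).
$$

As $r$ increases to infinity when $s\downarrow0$, the integral is at most $\delta\sqrt{r(s)}+C_\delta$ for every $\delta>0$. Hence $\lambda=o(\sqrt r)$, and the second formula follows.

We turn to part 2, first with $r>0$. Here $v=se^u$, so (5.2) is a closed system for $(\lambda,u)$. Let $\gamma=\max\gamma_j<2$. For $u$ in a bounded interval and $s$ small, we have $1\le r\le Cs^{-\gamma}$. Thus $\sqrt r$ is integrable, and $P$ exists by (5.6).

Differentiating the constraint gives

$$
\partial_\lambda\theta=\frac{y}{1-sy},\qquad \partial_u\theta=-\frac{f}{\theta(1-sy)} .
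$$

Consequently $|\partial_\lambda y|\le C/\theta$ and $|\partial_uy|\le C$. Also $|\partial_uf|\le2r$. Since $\theta\ge\sqrt r\ge1$, the partial derivatives in $(\lambda,u)$ of both right-hand sides are bounded by $C\sqrt r\le Cs^{-\gamma/2}$. This Lipschitz constant is integrable, and so are the right-hand sides for bounded $\lambda$. Picard iteration from $s=0$ therefore gives exactly one solution with $\lambda(0)=P$ and $u(0)=\ln Q$.

In vacuum the equation for $\lambda$ decouples and is uniformly Lipschitz, and $u$ follows by integrating a bounded function. We need $\theta>0$ for small $s$. This holds because $\ell=(1+o(1))(P+K)\neq0$, unless $P=0$ and $K$ vanishes for large $x$. That is the stated exception, and there $\theta\equiv0$ for small $s$.

It remains to recover the field equations from a solution of (5.2) with $\theta>0$. Define $t$ by $\dot s=s\theta(1-sy)$, and put $x=1/s$, $p=\ell+s\theta$ and $v=se^u$. Then $\dot v=\theta v$, $\dot x=p-\theta x$ and $\dot\theta=x\dot p-f$. The derivative of the constraint reduces to

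$$
(p-\theta x)(2\dot p+U')=0 .
$$

The first factor does not vanish for $x>1$, so (2.1) holds. ∎

In vacuum, $Q$ only reflects the normalisation of $a$. The orbits coming from $x=+\infty$ are thus labelled by $P$ alone.

**Corollary 6.** A vacuum solution with $n=1$ and $Q>0$ is past causally geodesically complete if and only if

$$
\int^\infty\frac{dx}{x^{4/3}\sqrt{U+(P+K)^2}}=\infty .
$$

For any potential, at most one orbit from $x=+\infty$ has this property.

*Proof.* In flat FLRW with $a\to0$, null completeness is equivalent to $\int a\,dt=\infty$, and it implies timelike completeness. Insert $dt=-dx/[\theta(x-y)]$, $a\sim(Q/x)^{1/3}$ and (5.5). The resulting integral converges if $P+K$ is bounded away from zero, which is the case unless (5.4) holds and $P=0$. ∎

## 6 Gaussian potential

Let $n=1$ and $U=U_0e^{-\xi x^2/9}$ with $U_0,\xi>0$. The critical points are $0$ and $\pm1$. By Theorem 1, every solution ends either in de Sitter space at $x=0$ or in a LSBR with

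$$
\dot H\to\frac{\xi}{27}\,U_0e^{-\xi/9}.
$$

In FLRW the first outcome has measure zero, by Corollary 4. Condition (5.4) holds, with $|K|\le\sqrt U/x$.

### 6.1 FLRW with a 3-form

Type I does not occur, since $U>0$. By Theorem 2, the type II solutions are the saddle $\hat{\mathcal C}$ at $(x,p)=(0,0)$ and its two unstable separatrices. All other solutions come from infinity.

For $Q>0$ we have $p\to P$ in the past. If $P\ne0$, then $H\to|P|/3$ and $y\to\operatorname{sgn}P$. If $P=0$, then $\theta\sim\sqrt U$ and $y\to0$, and Corollary 6 shows that the solution is past complete. The Hubble rate left undetermined at the de Sitter points of [7] thus takes each positive value on exactly one orbit from each point.

We can also connect the two ends. The quadrant $\{x\ge0,\,p\ge0\}\setminus\{(0,0)\}$ is future invariant and $p$ increases in it, so its orbits tend to $x=1$. In the opposite quadrant they tend to $x=-1$.

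Since $E$ excludes homoclinic orbits, both stable separatrices of $\hat{\mathcal C}$ come from infinity. By symmetry, exactly one has $Q>0$; call its label $P_*$. It avoids the two invariant quadrants, so it stays in $x>0$, $p<0$. There it is a graph over $0<x<\infty$ along which $p$ increases to zero in time. Hence $P_*<0$.

An orbit with $P>P_*$ lies above this graph and cannot reach $x=0$, so it tends to $x=1$. An orbit with $P<P_*$ lies below the graph while $x>0$. It cannot tend to $x=1$, which would require $p\to+\infty$. It therefore crosses $x=0$ and tends to $x=-1$. Table 1 collects these results.

| Label | Past state | Past fixed point in [7] | Future state |
|---|---|---|---|
| $P>0$ | de Sitter, $H=P/3$ | $\hat{\mathcal D}^+_{+1}$ | LSBR, $x\to1$ |
| $P=0$ | $H\to0$, geodesically complete | $\hat{\mathcal D}^+_{0}$ | LSBR, $x\to1$ |
| $P_*<P<0$ | de Sitter, $H=-P/3$ | $\hat{\mathcal D}^+_{-1}$ | LSBR, $x\to1$ |
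| $P=P_*$ | de Sitter, $H=-P/3$ | $\hat{\mathcal D}^+_{-1}$ | de Sitter, $x\to0$ |
| $P<P_*$ | de Sitter, $H=-P/3$ | $\hat{\mathcal D}^+_{-1}$ | LSBR, $x\to-1$ |

**Table 1.** All vacuum orbits from $x=+\infty$ for the Gaussian potential. Those from $x=-\infty$ follow from $(x,p)\to(-x,-p)$.

### 6.2 FLRW with a 3-form and CDM

With CDM, and possibly radiation, Theorems 2 and 3 give $\theta^2\sim r$ in the past for every solution. Almost every solution has $Q\ne0$. For $Q>0$ we have $s\theta\to0$, so that $p\to P$ and $\rho_\chi\to P^2/(3\kappa^2)$.

The fits in [9] are parametrised by the values of $a^3\chi$ and $\pi$ at an early reference time. Theorem 3 shows that these quantities have limits as $a\to0$, and that the limits label each solution from infinity exactly once.

## 7 Pre-inflationary Universe

### 7.1 Initial matter era

For the quasi-linear potential $U=U_0\sqrt{1+\xi x^2}$ of [7], we have $xU'>0$ at $x=\pm1$. Theorem 1 then shows that every solution, in every Bianchi type I–VIII, tends to de Sitter space with $\theta^2=U_0$.

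Condition (5.4) holds. Every vacuum solution with $Q\neq0$ therefore begins in a dust era,

$$
\theta^2\sim U_0\sqrt\xi\,|Q|\,a^{-3}.
$$

By Theorem 2, this accounts for almost every vacuum solution.

There are exceptional solutions other than $x\equiv0$. To see this, fix $x_1\in(0,1)$ at $v=1$ and vary the momentum $p_1$ there. The quantity $Q=x_1-\int_0^1y\,dv$ is continuous in $p_1$, and by (2.4) and (2.5) it tends to $x_1\mp1$ as $p_1\to\pm\infty$. It therefore vanishes for some $p_1$.

The resulting type II solution cannot start at $x=0$, since $E^2>U_0$ and $E$ is non-increasing. So it starts at $x=\pm1$, with $\theta\sim\frac12U'(1)|t|$ as $t\to-\infty$, and has no initial matter era.

### 7.2 Potentials with zeros

Take the Ginzburg–Landau potential $U=U_0(x^2-x_0^2)^2$ with $x_0>1$. The vacuum form of (5.2) is Lipschitz on compact subsets of $0<s<1$. Consider its solution with $\ell=0$ at $s_0=1/x_0$.

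On either side of $s_0$ we have $\theta>0$, so each half defines a solution of the field equations. On both halves, $(x,p)$ tends to the rest point $(x_0,0)$ as $s\to s_0$, which takes infinite cosmic time. Meanwhile $v=se^u$ has a finite positive limit.

The half with $s<s_0$ comes from infinity and stalls at $x_0$. It shows that, when the potential has zeros, the field need not enter $[-\chi_c,\chi_c]$.

The half with $s>s_0$ is of type I. Along it $p$ is positive and increasing and $0<x<x_0$, so it ends in a LSBR at $x=1$. It exists for all $t$ with $a$ bounded away from zero. It is thus a causally geodesically complete flat universe that emerges from Minkowski space.

## 8 Discussion and Conclusions

The fixed points at infinity found in [7] are part of a structure common to all non-negative potentials. The function $E$ makes the dynamics gradient-like on a hemisphere. Its interior critical points with $U>0$ are de Sitter states, and its equator carries the LSBR and the slower divergences (4.3). This holds for any number of fields and survives shear, negative curvature and comoving fluids. For one field, the variable $\ell$ removes the slope of the potential from the equations at infinity. The expansion rate there is given by (5.5), and the isotropic solutions are labelled by $(Q,P)$.

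The results have the following limits.

- They concern homogeneous backgrounds, and do not address the ghost or gradient instabilities of perturbations [5].
- Closed FLRW, Bianchi IX and tilted fluids are not covered.
- Theorem 3 is a single-field statement.
- For several fields with $U_+=0$, we show that $x$ approaches the zero set of $U$, but not that it converges. If that set meets the unit sphere, we also leave open whether $H$ has a limit.
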